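\documentclass[a4paper,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{mathtools,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\hn}{\mathcal{H}^{d-1}}
\newcommand{\Be}{\mathcal{B}^\e}
\newcommand{\uxz}{u^\xi_z}
\newcommand{\xz}{^\xi_z}
\newcommand{\hmu}{\widehat{\mu}_u}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[$GBD$ from finitely many directions]{A short proof of the characterization of $GBD$\\ by finitely many directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short, elementary proofs of the approximation theorem of Chambolle and Crismale and of their characterization of $GBD$ by slices in finitely many directions. The characterization follows from a pointwise inequality between finite differences, with no approximating sequence and no compactness theorem.
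\end{abstract}

\maketitle

\section{Introduction}

The space $GBD$ of \textit{Generalized functions of Bounded Deformation} is due to G.~Dal Maso \cite{DM13}. It was designed for variational models of fracture in linearized elasticity \cite{FM}. Their energies control the symmetrized gradient $e(u)$ and the jump set $J_u$ of a displacement $u\colon\Omega\subset\R^d\to\R^d$, but give no integrability of $u$. The definition therefore avoids distributional derivatives of $u$. It asks that the variation of the slices $s\mapsto\xi\cdot u(z+s\xi)$, with each jump counted for at most $1$, be controlled by one bounded measure for all unit vectors $\xi$.

For the space $BD$, where jumps are counted in full, linearity shows that it suffices to test the directions $e_i$ and $e_i+e_j$ built from a basis $(e_i)_{i=1}^d$, see \cite[Section~3]{ACDM}. A.~Chambolle and V.~Crismale \cite{CC} proved that these directions suffice for $GBD$ as well. This allowed them to answer a question of \cite{ADKT}, and led to a similar criterion for $GSBD$ in \cite{DMD}.

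The main theorem of \cite{CC} approximates $u$ by multilinear interpolations on shifted grids, set to zero on some bad cubes. Its proof combines a slicing estimate with two further ingredients. One is a discrete energy estimate, derived from a rigidity lemma by a compactness or equivalence of norms argument \cite[Appendix~A]{CC}. The other is the convergence of the interpolations of a merely measurable function, obtained by truncating $u$ at all levels and comparing two kinds of discretization \cite[Appendix~B]{CC}. The characterization is then deduced from a compactness theorem in $GBD$.

We prove the approximation (Theorem~\ref{thm:main}) and the characterization (Theorem~\ref{thm:char}) without these tools. Both proofs use a single scalar function $m_\e(x)$: the largest increment of $\xi\cdot u$ along an edge or face diagonal, in one of the given directions $\xi$, of the cube of side $\e$ with corner $x$. A linear identity bounds the symmetrized gradient of the interpolation pointwise by $Cm_\e/\e$, and slicing bounds the integral of $m_\e\wedge1$ by a multiple of $\e$ (Appendix~\ref{sec:est}).

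For the approximation, we truncate the interpolation error rather than the function. The error at $x$ is at most the largest of the numbers $|u(q)-u(x)|$ over the neighbouring nodes $q$. This bound survives truncation, and integrating it gives the convergence.

For the characterization, we do not approximate $u$ at all. We anchor the grid at the point $x$ itself, so that the interpolation is exact at $x$ and at $x+\e k$ for every lattice vector $k$. The increment of $u\cdot k/|k|$ between these points is then bounded by a sum of $O(|k|)$ translates of $m_\e$. This bound also survives truncation, and dividing it by the distance $\e|k|$ gives an estimate independent of the direction. As a by-product, the measure in the definition of $GBD$ is found explicitly.

Several ideas are borrowed. The approximating functions are those of \cite{CC}, except near $\partial\Omega$. The choice of a grid by averaging and the removal of bad cubes go back to \cite{Cha04,Cha05,Iur14}; see also \cite{Gob} for truncated finite differences. Lemma~\ref{lem:slice} is the slicing estimate of \cite{CC} in local form, and we include its proof. The identity in Lemma~\ref{lem:cell} is a quantitative version of the computation in \cite[Lemma~3]{CC}, and linear relations between increments on a planar grid are also used in \cite{DMD}. Bounding long differences by chains of short ones is common in the study of lattice energies, see e.g.\ \cite{AC}. The sufficiency of a dense set of directions was observed in \cite{DM13}.

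\section{Main results}

Let $\Omega\subset\R^d$, $d\ge2$, be open and bounded, and let $u$ belong to the space $L^0(\Omega;\R^d)$ of measurable functions. For $\xi\in\R^d\setminus\{0\}$, $z\in\xi^\perp$ and $B\subset\R^d$, put
\[
B\xz:=\{s\in\R: z+s\xi\in B\},\qquad \uxz(s):=\xi\cdot u(z+s\xi)\quad\text{for }s\in\Omega\xz .
\]
If $\uxz\in BV_{\rm loc}(\Omega\xz)$ for $\hn$-a.e.\ $z\in\xi^\perp$, we define, with the notation of \cite{AFP}, the Borel measures
\[
\mu\xz:=|D^a\uxz|+|D^c\uxz|+\sum_{s\in J_{\uxz}}\big(|[\uxz](s)|\wedge1\big)\delta_s,
\qquad
\hmu^\xi(B):=\int_{\xi^\perp}\mu\xz(B\xz)\,d\hn(z),
\]
and we set $\Lambda_u^\xi:=\hmu^\xi(\Omega)$. Otherwise we set $\Lambda_u^\xi:=+\infty$. When $\Lambda^\xi_u$ is finite, almost every slice has finitely many jumps larger than $1$, hence finite total variation. Since $u^{t\xi}_z(s)=t\,\uxz(ts)$, we have
\begin{equation}\label{eq:scale}
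\Lambda_u^{t\xi}\le(|t|\vee1)\,\Lambda_u^\xi\qquad\text{for }t\ne0 .
\end{equation}

We recall the definition of $GBD$ from \cite[Definition~4.1]{DM13}. Let $\mathcal T$ be the set of all $\tau\in C^1(\R)$ with $|\tau|\le\frac12$ and $0\le\tau'\le1$. Then $u\in GBD(\Omega)$ if there is a bounded positive Radon measure $\lambda$ on $\Omega$ such that, for every $\nu\in\Sd$, the following equivalent conditions hold:
\begin{itemize}
\item[(a)] for every $\tau\in\mathcal T$, the derivative $D_\nu(\tau(\nu\cdot u))$ is a measure and $|D_\nu(\tau(\nu\cdot u))|\le\lambda$;
\item[(b)] $\Lambda^\nu_u<+\infty$ and $\hmu^\nu\le\lambda$.
\end{itemize}
The equivalence holds for each $\nu$ separately \cite[Theorem~3.5]{DM13}. Nothing else about $GBD$ will be used.

Fix any basis $(e_i)_{i=1}^d$ of $\R^d$ and any signs $\sigma_{ij}\in\{-1,1\}$, and let
\[
V:=\{e_i:1\le i\le d\}\cup\{e_i+\sigma_{ij}e_j:1\le i<j\le d\},\qquad \Lambda^V_u:=\sum_{\xi\in V}\Lambda^\xi_u .
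\]
When $\Lambda_u^V$ is finite, it is the total mass of the measure $\hmu^V:=\sum_{\xi\in V}\hmu^\xi$. We also set
\[
\Gamma:=\sum_{i=1}^d\Z e_i,\qquad Q:=\sum_{i=1}^d[0,1]e_i,\qquad
\Omega_\e:=\{x\in\Omega:\operatorname{dist}(x,\partial\Omega)>\e\operatorname{diam}Q\},
\]
and we call the closed sets $x+\e Q$ \emph{cells}. The letter $C$ denotes constants, at least $1$, that depend only on $d$ and on the products $e_i\cdot e_j$.

\begin{theorem}\label{thm:main}
Let $u\in L^0(\Omega;\R^d)$ satisfy $\Lambda^V_u<+\infty$. For every $\e>0$ there are a Lipschitz function $v^\e\colon\R^d\to\R^d$ and a finite union $\Be$ of cells $q+\e Q\subset\Omega$ such that $u^\e:=v^\e\chi_{\Omega\setminus\Be}$ satisfies
\begin{equation}\label{eq:main}
\int_{\Omega_\e}|e(u^\e)|\,dx+\hn(\partial\Be)\le C\Lambda^V_u ,
\end{equation}
and $u^\e\to u$ in measure in $\Omega$ as $\e\to0$. In particular, $u^\e\in SBV^\infty(\Omega;\R^d)$ and $J_{u^\e}\subset\partial\Be$.
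\end{theorem}

\begin{remark}
For an orthonormal basis, the cells are cubes of side $\e$ and $C$ is dimensional. Taking all $\sigma_{ij}=1$ then gives \cite[Theorem~1]{CC}.\footnote{In \cite{CC} the definition of $\Omega_\e$ is written with $\partial^*\Omega$. We read it with $\partial\Omega$, as the proof given there requires: it uses that $\Omega_\e$ is covered by grid cubes contained in $\Omega$. For Lipschitz domains the two sets coincide.} By \eqref{eq:scale}, the hypothesis does not change if the vectors of $V$ are replaced by nonzero multiples.
\end{remark}

The second theorem contains \cite[Corollary~1]{CC}. Its proof is independent of the first.

\begin{theorem}\label{thm:char}
A function $u\in L^0(\Omega;\R^d)$ belongs to $GBD(\Omega)$ if and only if $\Lambda^V_u<+\infty$. In that case $\hmu^\nu\le C\,\hmu^V$ for every $\nu\in\Sd$.
\end{theorem}

We turn to the proofs. We fix a Borel representative of $u$ and extend it by $0$ outside $\Omega$. The \emph{interpolation} of $u$ on a cell is the polynomial that equals $u$ at the vertices and is affine in each coordinate relative to $(e_i)_{i=1}^d$. Its values in the cell are convex combinations of the values at the vertices. The interpolations on the cells of a grid $x+\e\Gamma$ agree on common faces, so they form a continuous function. Define
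\begin{equation}\label{eq:m}
m_\e(x):=\max\Big\{\big|\xi\cdot\big(u(x+\e a+\e\xi)-u(x+\e a)\big)\big| : \xi\in V,\ a\text{ and }a+\xi\text{ vertices of }Q\Big\}.
\end{equation}
We use two estimates, proved in Lemmas~\ref{lem:cell} and~\ref{lem:slice}. First, the interpolation $v$ of $u$ on $x+\e Q$ satisfies
\begin{equation}\label{eq:cell}
|e(v)|\le C\,m_\e(x)/\e\qquad\text{on }x+\e Q .
\end{equation}
Second, if $\Lambda_u^V<+\infty$, $U\subset\Omega$ is open and $A$ is a Borel set with $A+\e Q\subset U$, then
\begin{equation}\label{eq:slice}
\int_A (m_\e\wedge1)\,dx\le C\e\,\hmu^V(U).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $P:=Q-Q=\sum_i[-1,1]e_i$. For $q\in\R^d$ set
\[
f_\e(q):=\begin{cases}m_\e(q)\wedge1&\text{if }q+\e Q\subset\Omega,\\ 0&\text{otherwise,}\end{cases}
\qquad
g_\e(q):=\int_P\big(|u(q+\e h)-u(q)|\wedge1\big)\,dh .
\]
By \eqref{eq:slice}, $\int_{\R^d}f_\e\le C\e\Lambda^V_u$. Moreover $\omega_\e:=\int_{\R^d}g_\e\to0$ as $\e\to0$. Indeed, this is clear for a continuous function with compact support. By Lusin's theorem, $u$ becomes such a function after a change on a set of arbitrarily small measure $\eta$, and this changes $\omega_\e$ by at most $2\eta|P|$.

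For every Borel function $f\ge0$ we have $\int_Q\e^d\sum_{q\in\e(y+\Gamma)}f(q)\,dy=\int_{\R^d}f$. The integrand on the left exceeds three times its mean on at most a third of $Q$. Applying this to $f_\e$ and $g_\e$, we find a grid $L=\e(y+\Gamma)$ such that
\begin{equation}\label{eq:grid}
\e^{d-1}\sum_{q\in L}f_\e(q)\le C\Lambda^V_u,\qquad \e^d\sum_{q\in L}g_\e(q)\le C\omega_\e .
\end{equation}
Let $v^\e$ be the interpolation of $u$ on $L$. It vanishes outside finitely many cells, so it is Lipschitz. Let $\Be$ be the union of the cells $q+\e Q$ with $q\in L$ and $f_\e(q)=1$. These lie in $\Omega$, so they are finitely many.

The cells $q+\e Q\subset\Omega$, $q\in L$, cover $\Omega_\e$ and $\Be$. Each contributes at most $C\e^{d-1}f_\e(q)$ to the left-hand side of \eqref{eq:main}. Indeed, if $f_\e(q)=1$ only its boundary counts, while if $f_\e(q)<1$ then $m_\e(q)=f_\e(q)$ and \eqref{eq:cell} applies. Hence \eqref{eq:main} follows from \eqref{eq:grid}.

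Finally, by convexity, any cell of $L$ containing a point $x$ has a vertex $q$ with $|v^\e(x)-u(x)|\le|u(q)-u(x)|$. Therefore
\[
|v^\e(x)-u(x)|\wedge1\le\sum_{q\in L}\big(|u(q)-u(x)|\wedge1\big)\,\chi_{q+\e P}(x).
\]
We integrate in $x$, and use $|\Be|\le C\e^d\sum_{q\in L}f_\e(q)$ and \eqref{eq:grid}:
\[
\int_\Omega\big(|u^\e-u|\wedge1\big)\,dx\le|\Be|+\e^d\sum_{q\in L}g_\e(q)\le C\e\Lambda^V_u+C\omega_\e\longrightarrow0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
If $u\in GBD(\Omega)$, then $\Lambda^V_u<+\infty$ by (b) and \eqref{eq:scale}. Conversely, assume $\Lambda^V_u<+\infty$. We check (a) with $\lambda=C\hmu^V$.

Let first $\nu=k/|k|$ with $k=\sum_ik_ie_i\in\Gamma\setminus\{0\}$. Cut the segment $[0,k]$ at the points $tk$, $0<t<1$, where some $tk_i$ is a nonzero integer. This gives $N\le\sum_i|k_i|\le C|k|$ pieces, and the $n$-th piece lies in a cell $q_n+Q$ with $q_n\in\Gamma$.

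Given $x\in\R^d$ and $\e>0$, let $v$ be the interpolation of $u$ on the grid $x+\e\Gamma$. It equals $u$ at both ends of $[x,x+\e k]$. The $n$-th piece of this segment has length at most $C\e$. Along it, the derivative of $\nu\cdot v$ is $e(v)\nu\cdot\nu$, computed from the polynomial of the cell $x+\e q_n+\e Q$. Thus \eqref{eq:cell} gives
\begin{equation}\label{eq:chain}
\big|\nu\cdot\big(u(x+\e k)-u(x)\big)\big|\le C\sum_{n=1}^N m_\e(x+\e q_n)\qquad\text{for every }x\in\R^d .
\end{equation}
Let $\tau\in\mathcal T$ and $w:=\tau(\nu\cdot u)$. Since $|\tau(s)-\tau(t)|\le|s-t|\wedge1$ and $t\mapsto t\wedge1$ is subadditive on $[0,+\infty)$, \eqref{eq:chain} implies
\[
|w(x+\e k)-w(x)|\le C\sum_{n=1}^N\big(m_\e(x+\e q_n)\wedge1\big).
\]
Take an open set $U\subset\Omega$ and $\varphi\in C^1_c(U)$ with $|\varphi|\le1$, and let $K$ be the support of $\varphi$. For small $\e$ all the sets $K+\e q_n+\e Q$ lie in $U$, so by \eqref{eq:slice}
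\begin{multline*}
\bigg|\int_{\R^d}w(x)\,\frac{\varphi(x-\e k)-\varphi(x)}{\e|k|}\,dx\bigg|
=\bigg|\int_K\frac{w(x+\e k)-w(x)}{\e|k|}\,\varphi(x)\,dx\bigg|\\
\le\frac{C}{\e|k|}\sum_{n=1}^N\int_{K+\e q_n}(m_\e\wedge1)\,dx\le C\frac{N}{|k|}\,\hmu^V(U).
\end{multline*}
Letting $\e\to0$ and recalling that $N\le C|k|$, we obtain
\begin{equation}\label{eq:dual}
\bigg|\int_\Omega\tau(\nu\cdot u)\,\nabla\varphi\cdot\nu\,dx\bigg|\le C\,\hmu^V(U),
\end{equation}
with $C$ independent of $k$. The vectors $k/|k|$ are dense in $\Sd$, and the left-hand side is continuous in $\nu$ by dominated convergence. So \eqref{eq:dual} holds for all $\nu\in\Sd$. By Riesz's theorem, $D_\nu(\tau(\nu\cdot u))$ is a measure whose variation is at most $C\hmu^V$ on open sets, hence on Borel sets by outer regularity. This is (a), and the inequality $\hmu^\nu\le C\hmu^V$ is its equivalent form (b).
\end{proof}

\appendix
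\section{Discrete estimates}\label{sec:est}

\begin{lemma}\label{lem:cell}
For every $x\in\R^d$ and $\e>0$, the interpolation $v$ of $u$ on $x+\e Q$ satisfies \eqref{eq:cell}.
\end{lemma}

\begin{proof}
After translating and rescaling, we may take $x=0$ and $\e=1$. Write $m:=m_1(0)$, let $\partial_i$ be the derivative along $e_i$, and set
\[
E_{ij}:=e(v)e_i\cdot e_j=\tfrac12\,(e_i\cdot\partial_jv+e_j\cdot\partial_iv).
\]
We have $|e(v)|\le C\max_{i,j}|E_{ij}|$, and $E_{ij}$ is affine in each coordinate. It is therefore enough to bound $E_{ij}(a)$ when $a$ is a vertex of $Q$. There $\partial_iv(a)$ is the increment of $v$ along the edge through $a$ with direction $e_i$. In particular $|E_{ii}(a)|\le m$.

Now let $i<j$ and $\xi=e_i+\sigma e_j\in V$. The two-dimensional face through $a$ parallel to $e_i$ and $e_j$ has a diagonal $[b,b+\xi]$. Every edge of this face belongs to a path of two edges from $b$ to $b+\xi$. Applying this to the two edges through $a$, we find vertices $a'$, $a''$ with
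\[
v(b+\xi)-v(b)=\sigma\,\partial_jv(a)+\partial_iv(a'),\qquad
v(b+\xi)-v(b)=\partial_iv(a)+\sigma\,\partial_jv(a'').
\]
Take the scalar product of the first equality with $e_i$ and of the second with $\sigma e_j$, and add:
\[
\xi\cdot\big(v(b+\xi)-v(b)\big)=2\sigma E_{ij}(a)+E_{ii}(a')+E_{jj}(a'').
\]
The left-hand side and the last two terms are at most $m$ in absolute value, so $|E_{ij}(a)|\le\frac32m$.
\end{proof}

\begin{lemma}\label{lem:slice}
Let $\Lambda_u^V<+\infty$, let $U\subset\Omega$ be open, and let $A$ be a Borel set with $A+\e Q\subset U$. Then \eqref{eq:slice} holds.
\end{lemma}

\begin{proof}
Fix a pair $(a,\xi)$ as in \eqref{eq:m} and let $B:=A+\e a$. Then $[s,s+\e]\subset U\xz$ whenever $s\in B\xz$. For $\hn$-a.e.\ $z\in\xi^\perp$ and a.e.\ $s\in B\xz$,
\[
|\uxz(s+\e)-\uxz(s)|\wedge1\le\mu\xz\big((s,s+\e)\big).
\]
Indeed, if the right-hand side is less than $1$, all jumps in the interval are less than $1$, so that $\mu\xz=|D\uxz|$ there. A given point belongs to $(s,s+\e)$ for a set of values of $s$ of length $\e$. By Fubini's theorem, the integral of the right-hand side over $s\in B\xz$ is thus at most $\e\mu\xz(U\xz)$. Integrating in $z$, with $x=z+s\xi$ and $dx=|\xi|\,ds\,d\hn(z)$, we get
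\[
\int_{A+\e a}\Big(\big|\xi\cdot\big(u(x+\e\xi)-u(x)\big)\big|\wedge1\Big)\,dx\le\e\,|\xi|\,\hmu^\xi(U).
\]
Summing over the finitely many pairs $(a,\xi)$ gives \eqref{eq:slice}.
\end{proof}

\end{document}
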